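\documentclass[twoside,10pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Finsler metrics with vanishing stretch curvature are R-quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
\noindent We prove that in dimension at least three a Finsler metric has vanishing stretch curvature if and only if it is R-quadratic, and that such a metric is Berwald wherever its curvature has no nullity.
\end{abstract}

\section{Introduction}
A Finsler metric $F$ on an $n$-manifold $M$ has {\it vanishing stretch curvature} if its curvature vector fields are Killing fields of the Hessian metric $g_{ij}=\tfrac12[F^2]_{y^iy^j}$ on each $T_xM\setminus\{0\}$. The {\it curvature vector fields} $R(u,v)=u^jv^kR_{jk}$, where $u,v\in T_xM$, are defined through the spray coefficients $G^i$ by
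$$
R_{jk}=-[\delta_j,\delta_k],\qquad \delta_j=\partial_{x^j}-[G^i]_{y^j}\,\partial_{y^i}.
$$
The notion goes back to L. Berwald \cite{B1}. His stretch tensor is usually written as $2(L_{ijk|l}-L_{ijl|k})$, where $L$ is the Landsberg tensor. Since $g_{ij|k}=-2L_{ijk}$, this is, up to sign, the Lie derivative of $g$ along $R_{kl}$.

There are two standard classes of examples. The first consists of the Landsberg metrics, for which $L=0$. The second consists of the {\it R-quadratic} metrics \cite{BM,Sh}, for which the fields $R(u,v)$ are linear in $y$, or equivalently the Jacobi operator is quadratic in $y$. Indeed, $R(u,v)$ always preserves $F$, and a linear field preserving $F$ preserves $g$. Berwald metrics (those with $G^i$ quadratic in $y$) belong to both classes, and metrics of zero flag curvature belong to the second.

We answer the following question: {\it are there further metrics with vanishing stretch curvature, and when is such a metric Berwald}? The question is local in $x$; no completeness or compactness is assumed.

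A metric of this type may be neither Berwald nor of zero flag curvature:

\begin{example}\label{ex}
Let $(N,g_N)$ be any Riemannian manifold. On $(0,1)\times N$ take the cone metric $\alpha^2=dr^2+r^2g_N$ and the 1-form $\beta=r\,dr$, and put
$$
F=\frac{\big(\sqrt{(1-r^2)\alpha^2+\beta^2}+\beta\big)^2}{(1-r^2)^2\sqrt{(1-r^2)\alpha^2+\beta^2}}.
$$
If $N$ is the unit sphere, this is the classical non-Berwald metric of zero flag curvature from \cite{B2}; for Ricci-flat cones see \cite{SY}. For every $N$ the metric $F$ is not Berwald and has the same curvature vector fields as $\alpha$, see Remark \ref{rem:ex}. So it is R-quadratic.
\end{example}

The {\it nullity} at $x$ is the space of those $u\in T_xM$ for which $R(u,v)\equiv 0$ for all $v$. In the example it contains $\partial_r$, and it is one-dimensional if $g_N$ is flat and $n\ge3$. Our main results are the next two theorems.

\begin{theorem}\label{A}
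In dimension $n\ge3$, a Finsler metric has vanishing stretch curvature if and only if it is R-quadratic.
\end{theorem}

\begin{theorem}\label{B}
Let $F$ have vanishing stretch curvature, $n\ge 3$. If the nullity at a point $p$ is zero, then $F$ is Berwald in a neighborhood of $p$.
\end{theorem}

Berwald metrics were classified by Szab\'o \cite{Sz}, and Example \ref{ex} shows that one-dimensional nullity cannot be allowed in Theorem \ref{B}. Arbitrary nullity is treated in Theorem \ref{D}: near a generic point the metric is modelled on a metric of zero flag curvature, as it is in the example.

The new step in the proof of Theorem \ref{A} concerns a single norm.

\begin{theorem}\label{C}
Let $F$ be a Minkowski norm on $\mathbb R^n$, $n\ge3$. If the metric induced by $g$ on the indicatrix $\{F=1\}$ has a transitive isometry group, then $F$ is Euclidean.
\end{theorem}

The isometries here are not assumed to be linear. For an indicatrix of constant curvature $1$ the statement is the Laugwitz conjecture, proved for reversible norms in \cite{Br} and in general in the recent preprint \cite{La}. We reduce Theorem \ref{C} to that result.

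Special cases of our theorems were known. Shibata \cite{Shi}, extending a theorem of Numata, showed that for $n\ge3$ a metric with vanishing stretch curvature and nonzero scalar flag curvature is Riemannian. Shen \cite{Sh} showed that R-quadratic metrics on closed manifolds are Landsberg.

The closest results concern Landsberg metrics. Li and Liu proved that these are R-quadratic for $n\ge3$ \cite[Theorem 3.1]{LL1} and Berwald for $n\ge4$ \cite[Theorem A]{LL2}. The first proof uses results of Li, Mao and Zhou for nonhomogeneous and for round indicatrices. It deals with the other homogeneous indicatrices by means of the Landsberg equation, which is not available to us. Landsberg metrics with homogeneous indicatrices are also studied, under additional assumptions, in \cite[Theorem C]{LL2}.

Throughout, Finsler metrics and norms are $C^\infty$ and have positive definite $g_{ij}$ at every $y\ne0$. They need not be reversible.

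\section{Proof of Theorem \ref{A}}
\subsection{Conditions in one tangent space, and the nonhomogeneous case}
Fix $x$ and put $V=T_xM$, $\Sigma=\{F=1\}\subset V$ and $h=g|_\Sigma$. We write $D$ for the flat derivative on $V$ and $C=\frac12Dg$ for the Cartan tensor. It is symmetric and $C(y,\cdot,\cdot)=0$. With one index raised, it gives the Levi-Civita connection $\nabla^g=D+C$ of $g$. The fields $R(u,v)$ are 1-homogeneous, preserve $F$, and satisfy the first Bianchi identity
\begin{equation}\label{b1}
\cyc D_wR(u,v)=0 .
\end{equation}
Suppose a function $f$ satisfies $df(R(u,v))=0$ for all $u,v$. Differentiating this, and using \eqref{b1} and homogeneity, we get
\begin{equation}\label{b2}
\cyc D^2f(R(u,v),w)=0,\qquad D^2f(R(u,v),y)=0 .
\end{equation}
In particular, \eqref{b2} holds with $g$ in place of $D^2f$.

As in \cite[\S4]{LL2}, we use the Fourier transform in $y$. If a function is smooth on $V\setminus\{0\}$ and homogeneous of nonnegative degree, then its transform is smooth on $V^*\setminus\{0\}$ \cite[Theorem 7.1.18]{H}. Hence, if the transform vanishes on a dense subset, the function is a polynomial.

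\begin{lemma}\label{lin}
Let $\mathcal S\subset\Lambda^2V^*$ be a subspace such that $\dim\{\omega(y,\cdot)\mid\omega\in\mathcal S\}\le n-2$ for all $y$. Then the map $\omega\mapsto\xi\wedge\omega$ is injective on $\mathcal S$ for a dense set of $\xi\in V^*$.
\end{lemma}

{\bf Proof.} Otherwise the kernel has constant positive dimension on some open set, and there we can choose a smooth nonvanishing $\omega_\xi\in\mathcal S$ with $\xi\wedge\omega_\xi=0$. Fix $\xi_0\neq0$ in this set, write $\omega_{\xi_0}=\xi_0\wedge\eta$, and take $y$ with $\xi_0(y)=0\ne\eta(y)$. For all $\xi$ near $\xi_0$ with $\xi(y)=0$, the covector $\omega_\xi(y,\cdot)$ is a nonzero multiple of $\xi$. These covectors span an $(n-1)$-dimensional space, a contradiction. \qed

\medskip
For Landsberg metrics the next lemma is due to Li, Mao and Zhou, see \cite[\S3]{LL1}. We give a proof that uses only the Killing property.

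\begin{lemma}\label{nonhom}
If the fields $R(u,v)$ are Killing for $g$ and $(\Sigma,h)$ is not homogeneous, then they are linear.
\end{lemma}

Theorem \ref{A} follows from this lemma and Theorem \ref{C}. Indeed, if $\Sigma$ is homogeneous, then the norm is Euclidean, and the Killing fields of a Euclidean sphere are linear.

\medskip
{\bf Proof of Lemma \ref{nonhom}.} Since $g=dF^2+F^2h$, the compact isometry group of $h$ acts isometrically on $V\setminus\{0\}$. Its Lie algebra contains all $R(u,v)$. Take a point $y$ of a principal orbit, and let $T$ be the tangent space of the orbit at $y$. As $T$ has codimension at least $2$, there is a vector $z\perp T$ independent of $y$. We claim that the Killing field $X=R(y,z)$ vanishes identically. All tensors below are evaluated at $y$.

The isotropy group acts trivially on $T^\perp$, so $z$ is the gradient at $y$ of an invariant function $f$. Put $Wu=R(y,u)\in T$. By \eqref{b2}, the forms $g(Wu,v)$ and $D^2f(Wu,v)$ are symmetric, and
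$$g(X,w)=-g(R(z,w),y)-g(R(w,y),z)=0 .$$
Thus $X$ vanishes at $y$. Its derivative $A=\nabla^gX$ is skew, is zero on $T^\perp$, and preserves $T$. On $T$ it commutes with the symmetric operator $S$ defined by the Riemannian Hessian of $f$,
$$g(Su,v)=D^2f(u,v)-C(z,u,v),\qquad u,v\in T .$$

Put $P(a,b,c,d)=g(\nabla^g_cR(a,b),d)$. This tensor is skew in $a,b$ and in $c,d$. By \eqref{b1}, its cyclic sum over $a,b,c$ equals
$$B(a,b,c;d)=\cyc C(R(a,b),c,d).$$
The usual derivation of the pair symmetry of a curvature tensor gives
\begin{align*}
2P(y,z,u,v)-2P(u,v,y,z)&=B(y,z,u;v)+B(z,u,v;y)\\
&\qquad-B(u,v,y;z)-B(v,y,z;u)\\
&=2C(z,u,Wv)-2C(z,Wu,v).
\end{align*}
Here $P(u,v,y,z)=g(R(u,v),z)=0$ by homogeneity. Since $D^2f(Wu,v)$ is symmetric, we obtain $A=[S,W]$ on $T$. Then $\tr A^2=\tr([A,S]W)=0$, so $A=0$. A Killing field that vanishes at a point together with its derivative is zero, and the claim follows.

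Now consider the 2-forms $\rho^i=\frac12R^i_{jk}\,dy^j\wedge dy^k$, and let $\mathcal S$ be the span of all their values. By the claim, the assumption of Lemma \ref{lin} holds for $y$ in the principal orbits, and hence, by density, for all $y$. The $\rho^i$ are Lipschitz on $V$ and closed by \eqref{b1}, so $\xi\wedge\hat\rho^i(\xi)=0$. Since $\hat\rho^i$ takes values in $\mathcal S\otimes\mathbb C$, it vanishes on a dense set. So the $R^i_{jk}$ are polynomials, necessarily of degree one. \qed

\subsection{Proof of Theorem \ref{C}}
It is enough to show that $h$ has constant curvature. By \cite[Proposition 3.4]{LL2}, for $n\ge3$ an indicatrix of constant curvature has curvature $1$, which means that $g$ is flat. By \cite[Theorem 1.1]{La}, for $n\ge3$ a Minkowski norm with flat $g$ is Euclidean.

We regard $C$ as a 1-form on $\Sigma$ with values in symmetric endomorphisms. The Gauss equation for the curvature $K$ of $h$ reads \cite[\S14.6]{BCS}
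\begin{equation}\label{gauss}
K(X,Y)=X\wedge Y-[C_X,C_Y],
\end{equation}
where $(X\wedge Y)Z=h(Y,Z)X-h(X,Z)Y$. It has two consequences.
\begin{itemize}
\item[(A)] The Ricci curvature of $h$ is positive. Indeed, $\tr C=\frac12d\log\det g$ vanishes at some point of $\Sigma$. At that point $\mathrm{Ric}(X,X)=(n-2)|X|^2+|C_X|^2$, and $h$ is homogeneous.
\item[(B)] The 4-form $\tr(K\wedge K)$ vanishes. The terms containing $X\wedge Y$ drop out by the first Bianchi identity, and $\tr(C\wedge C\wedge C\wedge C)=0$ by cyclicity of the trace. For Hessian metrics this was observed in \cite{AA}.
\end{itemize}

By the classification of transitive actions on spheres (see \cite{Z}), a homogeneous metric on a sphere either has constant curvature, or is a left-invariant metric on $S^3$, or comes from one of the Hopf fibrations
$$S^{2m+1}\to\mathbb CP^m\ \ (m\ge2),\qquad S^{4m+3}\to\mathbb HP^m\ \ (m\ge1),\qquad S^{15}\to S^8 .$$
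In the last three cases, up to a constant factor, it is obtained from the unit round metric by changing the metric on the vertical spaces. In the complex and octonionic cases the vertical metric is multiplied by a constant $t>0$. In the quaternionic case it has eigenvalues $t_1,t_2,t_3>0$ with respect to the round one.

\medskip
{\it The Hopf fibrations.} Property (B) is invariant under scaling, so we ignore the constant factor. Let $A$ be the O'Neill tensor of the round metric \cite[Chapter 9]{Be}. At a given point take a round orthonormal vertical basis $U_i$ that diagonalises $h$. The operators $J_iX=-A_XU_i$ are anticommuting orthogonal complex structures on the horizontal space. Put $\omega_i=h(J_i\cdot,\cdot)$, and write $t_i=t$ in the one-parameter cases. Comparing O'Neill's formulas for $h$ and for the round metric, we see that the plane of orthonormal horizontal vectors $X,Y$ has curvature
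\begin{equation}\label{sec}
1+3\sum\nolimits_i(1-t_i)\,\omega_i(X,Y)^2 .
\end{equation}
Suppose all $t_i$ equal $t$. For basic $X,Y$ and vertical $U$, the vertical part of $K(X,Y)U$ is $-\nabla^{\rm fibre}_U[X,Y]^{\rm vert}+t[A_X,A_Y]U$. The first term does not depend on $t$, and the sum vanishes for $t=1$. Hence the vertical block of $K(X,Y)$ is $(t-1)[A_X,A_Y]$, and its entries are
\begin{equation}\label{vv}
2(t-1)\,\omega_{ij}(X,Y),\qquad\omega_{ij}=h(J_iJ_j\cdot,\cdot),\quad i\ne j .
\end{equation}

In the complex and quaternionic cases choose a horizontal subspace $E=\mathbb C^2$ or $E=\mathbb H$, respectively. The isotropy group contains an $SU(2)$ acting in the standard way on $E$ and trivially on $E^\perp$. Orient $E$ so that this group acts nontrivially on $\Lambda^-E$. Then $\Lambda^-E$ is the only copy of the adjoint representation in $\Lambda^2T\Sigma$, so the curvature operator $K$ acts on it as a scalar $c$. By the first Bianchi identity, the traces of $K$ over $\Lambda^+E$ and $\Lambda^-E$ agree. The value of $\tr(K\wedge K)$ on $E$ is a nonzero multiple of
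$$
\big|K|_{\Lambda^+E}\big|^2-\big|K|_{\Lambda^-E}\big|^2=\big|(K-c)|_{\Lambda^+E}\big|^2 .
$$
So (B) implies that $K$ is scalar on all of $\Lambda^2E$. In the complex case \eqref{sec} gives $t=1$. In the quaternionic case \eqref{sec} gives $t_1=t_2=t_3$, and then \eqref{vv} gives $t=1$.

In the octonionic case the isotropy group $Spin(7)$ contains an element equal to $-1$ on the horizontal space and to $1$ on the vertical space. So $K(X,Y)$ has no mixed block for horizontal $X,Y$. By \eqref{sec} its horizontal block is $(4-3t)X\wedge Y$, which does not contribute to $\tr(K\wedge K)$. Thus (B) and \eqref{vv} give
$$(t-1)^2\sum\nolimits_{i<j}\omega_{ij}\wedge\omega_{ij}=0 .$$
The 28 forms $\omega_i,\omega_{ij}$ are an orthogonal basis of $\Lambda^2\mathbb R^8$ and have equal lengths. The sum of their exterior squares is therefore zero, as it is for the standard basis. On the other hand, for orthonormal $X,J_1X,Y,J_1Y$,
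$$\sum\nolimits_i(\omega_i\wedge\omega_i)(X,J_1X,Y,J_1Y)=2+2\sum\nolimits_{i>1}\big(\omega_i(X,Y)^2+\omega_i(X,J_1Y)^2\big)>0 .$$
Hence $\sum\omega_{ij}\wedge\omega_{ij}\ne0$, and $t=1$.

\medskip
{\it Left-invariant metrics on $S^3$.} Here (B) is empty, and we use the Chern--Simons invariant \cite{CS}; the metric is not rescaled. For a connection matrix $\omega$ put $cs(\omega)=\tr(\omega\wedge d\omega+\frac23\,\omega\wedge\omega\wedge\omega)$. Consider $\nabla^g$ on the bundle $\Sigma\times V$. In a constant frame its matrix is $C=\frac12g^{-1}dg$. We have $dC=-2\,C\wedge C$, and $\tr(C_X[C_Y,C_Z])=0$ because the $C_X$ are self-adjoint. So $cs(C)=0$. A change of frame changes $\int_\Sigma cs$ by $\pm8\pi^2$ times the first Pontryagin number of a real vector bundle over $S^4$, and this number is even. Thus in every global frame
\begin{equation}\label{int}
\int_\Sigma cs\in16\pi^2\,\mathbb Z .
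\end{equation}

By \cite[\S4]{Mi} there is a left-invariant orthonormal frame with $\nabla^h_{e_i}e_j=a_i\,e_i\times e_j$, where the $a_i$ are constants. Then $[e_1,e_2]=(a_1+a_2)e_3$ and $\mathrm{Ric}(e_3,e_3)=2a_1a_2$, and cyclically. By (A) we may assume that all $a_i>0$. Put $\Pi=(a_1+a_2)(a_2+a_3)(a_3+a_1)$. Rescaling the $e_i$ to the frame of the unit sphere shows that $\mathrm{Vol}(\Sigma)=16\pi^2/\Pi$.

In the frame $y,e_1,e_2,e_3$ we have $\nabla^g_Xy=X$ and $\nabla^g_Xe_j=\nabla^h_Xe_j-h(X,e_j)y$. The off-diagonal blocks contribute nothing to $cs$, since $\nabla^h$ is torsion free. The matrix of $\nabla^h$ contributes
$$
\Big(2\cyc a_1^2(a_2+a_3)-4a_1a_2a_3\Big)\mathrm{vol}=(2\Pi-8a_1a_2a_3)\,\mathrm{vol}.
$$
So \eqref{int} says that $8a_1a_2a_3/\Pi$ is an integer. Since $a_i+a_j\ge2\sqrt{a_ia_j}$, this number lies in $(0,1]$, and it equals $1$ only for $a_1=a_2=a_3$. Hence $h$ has constant curvature. This completes the proofs of Theorems \ref{C} and \ref{A}. \qed

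\section{Proof of Theorem \ref{B}}
\subsection{The spray is invariant under the curvature}
By a {\it field} we mean a tensor field that depends smoothly and homogeneously on $y\neq 0$. An endomorphism $A$ of $T_xM$ acts on fields at $x$ by $A\cdot Y=\frac{d}{dt}\big|_{0}(e^{tA})_*Y$; for instance, $A\cdot F=-dF(Ay)$. A torsion-free linear connection $\nabla=(\Gamma^i_{jk})$ on $M$ differentiates fields by means of its parallel transport. It commutes with $D$ and satisfies $(\nabla_j\nabla_k-\nabla_k\nabla_j)Y=R^\nabla_{jk}\cdot Y$.

Put $Z^i=G^i-\frac12\Gamma^i_{jk}y^jy^k$. The standard formula for $G^i$ and the identity $\delta_jF=0$ become
\begin{equation}\label{Z}
4g_{ij}Z^j=y^kD_i\nabla_kF^2-\nabla_iF^2,\qquad \nabla_jF=dF(D_jZ).
\end{equation}
Since $\delta_j$ is the $\nabla$-horizontal lift of $\partial_{x^j}$ minus $D_jZ$, we also have
\begin{equation}\label{kappa}
R_{jk}=R^\nabla_{jk}\,y-\kappa_{jk},\qquad \kappa_{jk}=D_j\nabla_kZ-D_k\nabla_jZ+[D_jZ,D_kZ].
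\end{equation}

\begin{remark}\label{rem:ex}
Thus $Z$ and $\kappa$ at $x$ are determined by $F$, $\nabla F$ and $\nabla^2F$ at $x$. In Example \ref{ex} let $\nabla$ be the Levi-Civita connection of $\alpha$. Since $\nabla(r\partial_r)=\mathrm{Id}$, the expressions for $Z$ and $\kappa$ in terms of $\alpha$ and $r\partial_r$ do not depend on $N$. The case of the unit sphere shows that $Z$ is not quadratic and that $\kappa=0$.
\end{remark}

From now on $\nabla$ is the {\it averaged connection}: $\Gamma^i_{jk}$ is the mean of $[G^i]_{y^jy^k}$ with respect to $e^{-F}dy$. Equivalently,
\begin{equation}\label{norm}
\int_{T_xM}e^{-F}D^2Z\,dy=0 .
\end{equation}

By Theorem \ref{A} we may assume that $F$ is R-quadratic. Then $R(u,v)$ and $\kappa(u,v)$ are endomorphisms of $V=T_xM$. Let $\mathcal S$ be the span of the $R(u,v)$, and let $H$ be the connected group generated by $\mathcal S$. It preserves $F$, and hence some inner product on $V$. By \eqref{b1}, $R$ is an algebraic Riemannian curvature tensor for this inner product. We call a field {\it invariant} if at every point it is annihilated by $\mathcal S$.

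Suppose that $\dim\mathcal Sy=n-1$ for some $y$. Then $H$ is transitive on spheres, so the norm is Euclidean. This condition is open in $x$, so $F$ is Riemannian and $Z=0$ near $x$. At all other points we have
\begin{equation}\label{span}
R(\Lambda^2\ker\xi)=\mathcal S\quad\text{for a dense set of }\xi\in V^* .
\end{equation}
Indeed, view $R$ as a symmetric operator on $\Lambda^2V$ with image $\mathcal S$. If $0\ne b\in\mathcal S$ is orthogonal to $R(\Lambda^2\ker\xi)$, then $0\ne Rb\in\mathcal S$ and $\xi\wedge Rb=0$. Lemma \ref{lin} excludes this for a dense set of $\xi$.

\begin{lemma}\label{inv}
The fields $Z$ and $\nabla F$ are invariant, and $\cyc(\nabla_mR)_{jk}=0$.
\end{lemma}

{\bf Proof.} Let $e_m=\partial_{x^m}$. For a constant endomorphism $A$ we have $[D_mZ,Ay]=D_m(A\cdot Z)+D_{Ae_m}Z$. Since $\cyc R_{jk}e_m=0$, the Jacobi identity for $\delta_j,\delta_k,\delta_m$ reads
\begin{equation}\label{b3}
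\cyc(\nabla_mR)_{jk}\,y=\cyc D_m(R_{jk}\cdot Z).
\end{equation}
To prove that $Z$ is invariant, it suffices to consider a point where \eqref{span} holds. The left side of \eqref{b3} is a polynomial in $y$, so $\cyc\xi_m\,\widehat{R_{jk}\cdot Z}(\xi)=0$ for $\xi\neq0$. Hence $\widehat{R(u,v)\cdot Z}(\xi)=0$ whenever $u,v\in\ker\xi$. By \eqref{span}, $A\cdot Z$ is a quadratic polynomial for every $A\in\mathcal S$. It satisfies \eqref{norm}, because $e^{tA}$ preserves $F$, and so it is zero. The other two assertions follow from \eqref{Z} and \eqref{b3}. \qed

\subsection{Proof of Theorem \ref{B}}
The nullity is zero at all $x$ near $p$; fix such an $x$. By the pair symmetry of $R$, the group $H$ has no nonzero fixed vector, and the vectors $R_{jk}e_m$ span $V$. We need one algebraic fact.

\begin{lemma}\label{skew}
If $k:V\to\mathfrak{so}(V)$ is linear and $H$-equivariant, then $k(w)y$ is tangent to the orbit $Hy$ for all $w,y$.
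\end{lemma}

Differentiating $R_{jk}\cdot F=0$ and using the invariance of $\nabla F$, we get
$$\nabla_{R_{jk}e_m}F=R_{jk}\cdot(\nabla_mF)=-(\nabla_mR)_{jk}\cdot F .$$
So there is a linear map $\Lambda:V\to\mathfrak{gl}(V)$ with $\nabla_wF=\Lambda(w)\cdot F$. Averaging over the closure of $H$ makes it equivariant. There is a unique $k:V\to\mathfrak{so}(V)$ such that $(\Lambda-k)(u)v$ is symmetric in $u,v$, and by uniqueness it is equivariant. By Lemma \ref{skew}, $k(w)\cdot F=0$. Thus the connection $\nabla-(\Lambda-k)$ is torsion free, and $F$ is parallel for it at $x$. By \eqref{Z}, applied to this connection, $G^i$ is quadratic at $x$. So Theorem \ref{B} follows from the lemma.

\medskip
{\bf Proof of Lemma \ref{skew}.} Split $V$ orthogonally into irreducible subspaces $V_i$. By the first Bianchi identity, $H$ is the product of groups $H_i$, where $H_i$ acts on $V_i$ only. As there are no fixed vectors, an invariant trilinear form has no component in which some $V_i$ occurs exactly once. So $k$ splits too, and we may assume that $V$ is irreducible.

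If $H$ is transitive on the sphere, there is nothing to prove. Otherwise, by Simons' theorem on holonomy systems \cite{Si}, $H$ acts as the isotropy group of an irreducible symmetric space. We take this space to be compact, with Lie algebra $\mathfrak h\oplus V$ and an invariant inner product on it. A vector $z$ is normal to $Hy$ at $y$ exactly when $[y,z]=0$. Let $X_a$ be an orthonormal basis of $\mathfrak h$. The Casimir operator $-\sum X_a^2$ acts on $V$ as a scalar $c>0$. For $[y,z]=0$ and any $u,v\in V$,
$$
\Big\langle\sum X_ay\wedge X_az,\,u\wedge v\Big\rangle=\langle[y,u],[z,v]\rangle-\langle[y,v],[z,u]\rangle=\langle[y,z],[u,v]\rangle=0 .
$$
Hence the Casimir operator multiplies $y\wedge z$ by $2c$. The equivariant map $\Lambda^2V\to V^*$, $y\wedge z\mapsto\langle k(\cdot)y,z\rangle$, must therefore vanish on this element. So $k(w)y$ is orthogonal to all normal vectors. \qed

\section{Metrics with nullity and conclusion}
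It remains to understand the metrics to which Theorem \ref{B} does not apply. Say that $(M,F)$ is {\it modelled on} $(M_0,F_0)$ if for each $x\in M$ there are a point $x_0\in M_0$ and a linear isomorphism $T_xM\to T_{x_0}M_0$ taking $\nabla^kF$ to $\nabla^kF_0$ for all $k\ge0$. Each metric is differentiated by its own averaged connection. For example, Berwald metrics are exactly the metrics modelled on Minkowski spaces.

\begin{theorem}\label{D}
Let $n\ge3$. A Finsler metric has vanishing stretch curvature if and only if every point of an open dense set has a neighborhood modelled on a metric of zero flag curvature.
\end{theorem}

We first extend Lemma \ref{inv} to all orders.

\begin{lemma}\label{all}
For an R-quadratic metric, all fields $\nabla^kZ$, $\nabla^kF$ and $\nabla^k\kappa$ are invariant.
\end{lemma}

{\bf Proof.} Assume that $Z,\dots,\nabla^kZ$ are invariant. By \eqref{Z} and \eqref{kappa}, so are $\nabla^lF$ for $l\le k+1$ and $\nabla^l\kappa$ for $l\le k-1$. Put $Y=\nabla^kZ$ and $T^A=A\cdot\nabla Y$ for $A\in\mathcal S$. We display only the index of the last differentiation. It suffices to show that $T^A=0$ at the points where \eqref{span} holds.

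Differentiate the second formula in \eqref{kappa} $k$ times and reorder the derivatives. For $l\le k-1$ we have $R^\nabla\cdot\nabla^lZ=\kappa\cdot\nabla^lZ$, so the reordering produces only invariant terms. Hence $D_j\nabla_mY-D_m\nabla_jY$ is the sum of an invariant field and a polynomial in $y$. It follows that $D_jT^A_m-D_mT^A_j$ is a polynomial. Therefore
$$\hat T^A_m(\xi)=\xi_m\,\varphi^A(\xi)\qquad(\xi\neq0),$$
with $\varphi^A$ linear in $A$.

Next, differentiate $R_{ij}\cdot Y=0$ and take the cyclic sum. The identities $\cyc(\nabla_mR)_{ij}=0$ and $\cyc R_{ij}e_m=0$ give $\cyc T^{R_{ij}}_m=0$. Thus $\varphi^{R(u,v)}(\xi)=0$ for $u,v\in\ker\xi$, and by \eqref{span} every $T^A$ is a quadratic polynomial. Finally, differentiating \eqref{norm} $k+1$ times expresses $\int e^{-F}D^2\nabla Y\,dy$ through invariant fields. So $\int e^{-F}D^2T^A\,dy=0$, and $T^A=0$. \qed

\medskip
{\bf Proof of Theorem \ref{D}.} For a metric of zero flag curvature, $\kappa$ is linear in $y$ by \eqref{kappa}. By Remark \ref{rem:ex} the same holds for any metric modelled on it, and such a metric is then R-quadratic by \eqref{kappa}. Continuity gives the direction ``$\Longleftarrow$''.

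Conversely, $F$ is R-quadratic by Theorem \ref{A}. On the frame bundle of $M$ take the canonical form $\theta$ and the connection form $\omega$ of $\nabla$. Let $\mathcal F$ be the space of functions spanned by the components of all $\nabla^k\kappa$ and of all $D^l\nabla^kF$ at fixed arguments $y\in\mathbb R^n\setminus\{0\}$. It is closed under differentiation along the frame dual to $(\theta,\omega)$. Its rank is constant on the fibres and lower semicontinuous, so it is locally constant over an open dense subset of $M$. Near a frame over this subset, all elements of $\mathcal F$ are smooth functions of finitely many independent ones, $a=(a^1,\dots,a^s)$, and
\begin{gather*}
d\theta=-\omega\wedge\theta,\qquad d\omega=-\omega\wedge\omega+\tfrac12\big(R_{jk}+\kappa_{jk}(a)\big)\,\theta^j\wedge\theta^k,\\
da=f_m(a)\,\theta^m+f^j_i(a)\,\omega^i_j .
\end{gather*}

Delete $R_{jk}$ from this system. The new system still satisfies the formal conditions $d^2=0$. For $\theta$ and $\omega$ these are the equivariance of $\kappa=R^\nabla-R$ and its two Bianchi identities, which hold by \eqref{b1} and Lemma \ref{inv}. For $a$, the curvature enters only through its action on the fields that define $\mathcal F$, and $R$ acts trivially on them by Lemma \ref{all}.

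By Cartan's existence theorem \cite[Appendix]{Bry}, a system of this form that satisfies $d^2=0$ is realised by a coframe and functions $a$ on some manifold, with any prescribed value of $a$ at one point. The matrix $(f_m,f^j_i)$ has rank $s$, so all nearby values of $a$ are attained as well. By the first two equations, this manifold is locally an open piece of the frame bundle of an $n$-manifold $M_0$ with a torsion-free connection $\nabla^0$ of curvature $\kappa(a)$.

Define $F_0$ by the same function of $(a,y)$ that gives $F$. By the equation for $da$, this is a well-defined Finsler metric on $M_0$, and $(\nabla^0)^kF_0$ is given by the same function of $(a,y)$ as $\nabla^kF$. By Remark \ref{rem:ex} the fields $Z$ and $\kappa$ of the two metrics also correspond. So \eqref{norm} shows that $\nabla^0$ is the averaged connection of $F_0$, and \eqref{kappa} shows that the curvature vector fields of $F_0$ vanish. \qed

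\medskip
Thus, for $n\ge 3$ and near generic points, every non-Berwald metric with vanishing stretch curvature comes from a non-Berwald metric of zero flag curvature. Our method says nothing about dimension two. There every indicatrix is a circle, and hence homogeneous, so Theorem \ref{C} fails.

\end{document}
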